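\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\title[Hyperbolic Coxeter polyhedra by parity]{Infinitely many hyperbolic Coxeter polyhedra\\ through dimension 19, by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 51M10, 51M20}

\begin{document}

\begin{abstract}
We give short proofs of Allcock's theorems that $H^n$ contains infinitely many finite-volume Coxeter polyhedra for $n\le19$, and exponentially many in terms of volume if also $n\ne16,17$. The compact, arithmetic and nonarithmetic refinements are included. We find the walls needed for doubling by congruences, and we count the resulting polyhedra by linear algebra. The proofs use neither the Leech lattice, nor computed hyperbolic Coxeter diagrams, nor quasi-isometries.
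\end{abstract}

\maketitle

\section{Introduction}

This paper gives short proofs of the two theorems below, both due to Allcock \cite{allcock}. A \emph{Coxeter polyhedron} is a convex polyhedron $P$ in hyperbolic space $H^n$ whose dihedral angles all have the form $\pi/m$, with $m\ge2$ an integer. It is a fundamental domain for the group $W(P)$ generated by the reflections in its walls (facets).

\begin{theorem}\label{thm-infinite}
If $n\le19$, then the finite-volume Coxeter polyhedra in $H^n$ fall into infinitely many isometry classes. For $2\le n\le6$ this is true of the compact ones and of the noncompact ones separately. For $n=7,8$ it is true of the arithmetic ones and of the nonarithmetic ones separately.
\end{theorem}

\begin{theorem}\label{thm-exponential}
If $n\le19$ and $n\ne16,17$, then there is $\lambda>1$ such that, for all large $V$, at least $\lambda^V$ pairwise non-isometric Coxeter polyhedra in $H^n$ have volume at most $V$. For $2\le n\le6$ this is true of the compact ones and of the noncompact ones separately.
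\end{theorem}

Before \cite{allcock}, Makarov \cite{makarov} had found infinite compact families in dimensions $4$ and $5$. Later work gives nonarithmetic examples in more dimensions \cite{vinberg-nonarith}, and infinitely many commensurability classes in some dimensions up to $9$ \cite{bdr,gmzz}. We know of no other proof that covers the whole range $n\le19$.

We keep Allcock's basic idea, which is to glue copies of one polyhedron along disjoint walls where the angles can be doubled. The work lies in finding such walls and in telling the results apart. He finds the walls in known Coxeter diagrams, including one with $34$ nodes for the compact case in $H^6$, and in faces of Conway's polyhedron in $H^{25}$. The faces require calculations in the Leech lattice and a list of rules for their angles. He tells the results apart by a rigidity lemma for quasi-isometries of trees.

Our proof makes two changes. The first is that, in high dimensions, we never determine the shape of the polyhedron. A cusp supplies two parallel walls. A characteristic vector supplies a third, which is orthogonal to neither of them because its inner products with their normals are odd. A similar congruence handles the compact case. The second change is to replace quasi-isometries by the fact that a linear map is determined by its values on a basis. We claim no novelty for the polyhedra themselves.

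Call a wall \emph{dyadic} if every dihedral angle along it has the form $\pi/2^k$, $k\ge1$. This is a special kind of doubling wall in the sense of \cite{allcock}. A \emph{good pair} consists of two disjoint dyadic walls. A \emph{good triple} is a good pair together with a third dyadic wall that fails to be orthogonal to at least one of the two. The gluing is done by the following form of \cite[Theorem~4.1]{allcock}, which we reprove.

\begin{lemma}\label{lem-chain}
Let $w_1,w_2,\dots$ be pairwise disjoint dyadic walls of a Coxeter polyhedron $P$, with reflections $s_1,s_2,\dots$. Given indices $i_1,\dots,i_N$ with no two consecutive ones equal, put $P_0=P$ and $P_j=s_{i_1}\cdots s_{i_j}P$. Then $Q=P_0\cup\dots\cup P_N$ is a Coxeter polyhedron. Consecutive tiles $P_j$ intersect in a common wall, and nonconsecutive tiles are disjoint. Each unglued wall of a tile lies in a wall of $Q$, and if the former is dyadic then so is the latter.
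\end{lemma}

We call $Q$ a \emph{chain}. It has volume $(N+1)\vol P$, and $W(Q)$ has finite index in $W(P)$. So $Q$ is compact, or arithmetic, exactly when $P$ is. A finite-volume polyhedron with a good pair has chains of every length, and so gives infinitely many isometry classes. We will see that a good triple gives exponentially many.

Section~\ref{sec-construction} finds good pairs and triples by congruences. Section~\ref{sec-explicit} treats the remaining low-dimensional cases by Euclidean geometry and finishes the proof of Theorem~\ref{thm-infinite}. Section~\ref{sec-counting} proves Theorem~\ref{thm-exponential}.

We use the vector model of $H^n$ in $\R^{n,1}$ and call $x^2=x\cdot x$ the norm of $x$. The following standard facts are used freely; see \cite{vinberg-survey}. The outward unit normals of two walls of a Coxeter polyhedron have inner product $-\cos\theta$ if the walls meet at angle $\theta$, and inner product at most $-1$ if the walls are disjoint. A locally finite family of hyperplanes that is invariant under the reflections in its members cuts $H^n$ into Coxeter polyhedra, called chambers. For any chamber $P$, every member of the family is $W(P)$-equivalent to the hyperplane of a wall of $P$. A finite-sided polyhedron has finite volume exactly when it is the convex hull of finitely many ordinary or ideal points; this property passes to its sections by subspaces.

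Apart from textbook material on lattices, root systems and regular polytopes, we quote three results. The first two assert only the existence of one polyhedron per dimension, and we need no information about its walls. Write $I_{m,1}$ for $\Z^{m+1}$ with the form $-x_0^2+x_1^2+\dots+x_m^2$, and call its vectors of norm $1$ or $2$ \emph{roots}.

\begin{itemize}
\item[(V)] (Vinberg \cite{vinberg-units}, Vinberg--Kaplinskaja \cite{vk}.) For $2\le m\le19$, the hyperplanes orthogonal to the roots of $I_{m,1}$ cut $H^m$ into finite-sided chambers of finite volume.
\item[(B)] (Bugaenko \cite{bugaenko}.) For $n=5,6$, the reflections preserving $\Z[\sqrt2]^{n+1}$ and the form $-(1+\sqrt2)x_0^2+x_1^2+\dots+x_n^2$ generate a discrete group with compact chambers in $H^n$.
\item[(A)] (Vinberg \cite{vinberg-criterion}.) A noncompact finite-volume Coxeter polyhedron with outward unit normals $e_i$ is arithmetic if and only if all the cyclic products $(2e_{i_1}\cdot e_{i_2})(2e_{i_2}\cdot e_{i_3})\cdots(2e_{i_k}\cdot e_{i_1})$ lie in $\Z$.
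\end{itemize}

\section{Construction of dyadic walls}\label{sec-construction}

After proving Lemma~\ref{lem-chain}, we give a test for a wall to be dyadic and apply it to the groups in (V) and (B).

\begin{proof}[Proof of Lemma~\ref{lem-chain}]
Use induction on $N$. Let $Q'=P_0\cup\dots\cup P_{N-1}$, and let $w$ be the copy of $w_{i_N}$ in $P_{N-1}$. The earlier tiles meet $P_{N-1}$ only in its copy of $w_{i_{N-1}}$, which misses $w$. So the convex set $Q'$ agrees with $P_{N-1}$ near $w$, and $w$ is a wall of $Q'$. The tile $P_N$ is the mirror image of $P_{N-1}$ across $w$, so it meets $Q'$ exactly in $w$.

Attaching $P_N$ doubles the angles along $w$ and changes no others. An angle $\pi/2^k$ with $k\ge2$ becomes $\pi/2^{k-1}$. A right angle becomes flat, and then a wall merges with its mirror image. Thus $Q$ is convex and is a Coxeter polyhedron. Each of its walls is made of copies of a single wall of $P$, and is dyadic if that wall is.
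\end{proof}

\begin{lemma}\label{lem-parity}
Let $v$ be a normal vector to a wall of a Coxeter polyhedron $P$. If $2(v\cdot gv)/v^2$ lies in $\sqrt2\,\Z[\sqrt2]$ for every $g\in W(P)$, then the wall is dyadic. In particular this holds if $(v\cdot gv)/v^2$ is always an integer.
\end{lemma}

\begin{proof}
Suppose the wall meets another at angle $\pi/m$, where $m$ has an odd divisor $p>1$. The two reflections generate a group containing a rotation $g$ through $2\pi/p$, in a plane containing $v$. With $\zeta=e^{2\pi i/p}$ we get
\[
2(v\cdot gv)/v^2=\zeta+\zeta^{-1}=\zeta^{-1}(1-\zeta^4)/(1-\zeta^2).
\]
This is a cyclotomic unit, so it is not divisible by $\sqrt2$.
\end{proof}

A vector $c$ of a unimodular lattice is \emph{characteristic} if $c\cdot x\equiv x^2\pmod2$ for all lattice vectors $x$. We recall from \cite[Chapter~V]{serre} that $c^2$ is then congruent to the signature modulo $8$, and that an odd unimodular lattice of signature $(m,1)$, $m\ge1$, is isomorphic to $I_{m,1}$.

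\begin{theorem}\label{thm-faces}
Let $K$ be a positive-definite unimodular lattice of rank $k\le17$ with no vectors of norm $1$. Let $R$ be a primitive sublattice of $K$ that is either $0$ or a root lattice $D_4$, $D_6$, $D_7$, $D_8$ or $E_6$. Put $n=k+2-\rank R$. Then $H^n$ contains a noncompact finite-volume Coxeter polyhedron with a good pair. If $K$ is odd and $k=16$ or $17$, then this polyhedron has a good triple.
\end{theorem}

The polyhedron will be a face of a chamber from (V). Looking for doubling walls in faces is Allcock's idea. Step~1 below is a special case of a theorem of Borcherds \cite[Example~5.6]{borcherds}, and we prove it by the usual argument for normalizers of parabolic subgroups \cite{howlett}.

\begin{proof}
Let $L=K\oplus I_{2,1}\cong I_{k+2,1}$, and let $X\cong H^n$ be the subspace of $H^{k+2}$ orthogonal to $R$. By a \emph{trace} we mean a hyperplane of $X$ of the form $r^\perp\cap X$, where $r$ is a root of $L$. The traces form a locally finite family.

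\emph{Step 1: the polyhedron.} We claim that the reflection of $X$ in a trace $r^\perp\cap X$ is induced by an automorphism of $L$ preserving $R$. The real span $U$ of $R$ and $r$ is orthogonal to a point of $X$, so it is positive definite. The roots in $U$ therefore form a finite root system $\Phi$. Those in the span of $R$ are just the roots of $R$, by primitivity. Hence the Dynkin diagram of $\Phi$ is that of $R$ with one node added \cite[VI.1.7, Proposition~24]{bourbaki}. There are three possibilities, and in each we choose an element of the Weyl group of $\Phi$.
\begin{itemize}
\item If the new node is isolated, take the reflection in its root.
\item If the extension is $D_j\subset D_{j+1}$, use standard coordinates in which $R$ spans the hyperplane $x_{j+1}=0$, and change the signs of $x_j$ and $x_{j+1}$.
\item Otherwise $\Phi$ is $E_7$ or $E_8$; take $-1$.
\end{itemize}
The chosen element preserves $L$ and $R$, negates the line $U\cap R^\perp$, and fixes $U^\perp$ pointwise. This proves the claim.

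So the reflections in the traces permute the traces, and these cut $X$ into Coxeter polyhedra $F$. Every element of $W(F)$ comes from an automorphism of $L$ preserving $R$. Each $F$ is the intersection of $X$ with a chamber of $L$, so it has finite volume by (V).

\emph{Step 2: two parallel walls.} In $I_{2,1}$ take $f=(1;1,0)$ and $a=(0;0,1)$, of norms $0$ and $1$. The vectors of $L$ orthogonal to $f$ form $K\oplus\Z a\oplus\Z f$. Since $K$ has no vectors of norm $1$, a root orthogonal to $f$ is either one of the vectors $\pm(a+jf)$, $j\in\Z$, or is orthogonal to all of them.

View $X$ as an upper half-space with $f$ at infinity. The traces of the $a+jf$ are parallel vertical hyperplanes, and every other vertical trace is perpendicular to them. The remaining traces come from roots with $r^2\le2$ and $|r\cdot f|\ge1$, so they are hemispheres of bounded radius. Take a generic horizontal line that lies above all the hemispheres and is perpendicular to the traces of the $a+jf$. It meets no other trace. The segment between two consecutive crossings lies in a chamber $F$, which is noncompact and has two disjoint walls with normals of the form $a+jf$. These normals lie in $L$ and have norm $1$, so the walls are dyadic by Lemma~\ref{lem-parity}.

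\emph{Step 3: a third wall.} Suppose $K$ is odd and $k=16$ or $17$. The homomorphism $x\mapsto x^2 \bmod 2$ on $K$ vanishes on $R$. Since $K/R$ is free, it lifts to a homomorphism $K/R\to\Z$. By unimodularity the lift is the inner product with some $\kappa\in K$, which is characteristic and orthogonal to $R$. Now $\kappa^2\equiv k\pmod 8$, so $\kappa^2=8t$ or $8t+1$ for an integer $t$. The vector
\[
c=\kappa+(2t+1;\,2t-1,\,1)
\]
is characteristic in $L$, is orthogonal to $R$, and has norm $\kappa^2-8t+1\in\{1,2\}$. These properties are preserved by $W(F)$, so after replacing $c$ by an image we may assume it is normal to a wall of $F$.

For $g\in W(F)$ we have $c\cdot gc\equiv c^2\pmod2$. So $c^2$ divides $c\cdot gc$, and the wall is dyadic. It differs from the walls of Step~2, because $c$ has odd inner product with any odd-norm vector of $K$, whereas $a+jf$ is orthogonal to $K$. It is orthogonal to neither of them, because $c\cdot(a+jf)$ is odd.
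\end{proof}

\begin{example}\label{eg-high}
\textsl{Noncompact polyhedra for $10\le n\le19$.}
There are unimodular lattices of ranks $14$, $15$, $16$ and $17$ with no vectors of norm $1$, whose root systems are $E_7^2$, $A_{15}$, $D_8^2$ and $A_{11}E_6$. All four are odd; see \cite{kneser} or \cite[Table~16.7]{splag}. A component $D_8$ of the third is primitive, since the proper integral overlattices $\Z^8$ and $E_8$ of $D_8$ cannot occur in it. The component $E_6$ of the fourth is primitive, since its determinant is $3$. The sublattices $D_4,D_6,D_7\subset D_8$ and $D_4\subset E_6$ spanned by simple roots are then primitive too. Theorem~\ref{thm-faces} gives:
\[
\begin{array}{c|c|l|l|l}
\text{roots of }K&k&R&n&\text{walls}\\ \hline
A_{11}E_6&17&0,\ D_4,\ E_6&19,\ 15,\ 13&\text{good triple}\\
D_8^2&16&0,\ D_4,\ D_6,\ D_7,\ D_8&18,\ 14,\ 12,\ 11,\ 10&\text{good triple}\\
A_{15}&15&0&17&\text{good pair}\\
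E_7^2&14&0&16&\text{good pair}
\end{array}
\]
\end{example}

\begin{example}\label{eg-compact}
\textsl{Compact polyhedra with good triples for $n=5,6$.}
Let $P$ be a chamber from (B), and put $u=1+\sqrt2$. For a lattice vector $x$, let $\delta(x),\epsilon(x)\in\{0,1\}$ be the residues of $x_0$ and of $x_1+\dots+x_n$ modulo $\sqrt2$. Then
\[
x^2\equiv u\,\delta(x)+\epsilon(x)\pmod 2 .
\]
Since $0,1,u,u+1$ are distinct modulo $2$, the norm of $x$ determines $\epsilon(x)$. So $\epsilon$ is $W(P)$-invariant. Consider
\[
a=(0;1,0,\dots,0),\qquad b=(1;u,0,\dots,0),\qquad c=(\sqrt2\,u;u,u,u,u,u),
\]
with a final coordinate $1$ appended to $c$ when $n=6$. We have
\begin{equation}\label{eq-abc}
\begin{gathered}
a^2=1,\qquad b^2=\sqrt2\,u,\qquad c^2=n-4,\qquad \epsilon(a)=\epsilon(b)=1,\\
c\cdot x\equiv\epsilon(x)\pmod{\sqrt2}\quad\text{for all lattice vectors }x.
\end{gathered}
\end{equation}
The three norms divide $2$, so the three reflections lie in $W(P)$. Replace each vector, up to sign, by a $W(P)$-image that is an outward normal to a wall of $P$. This preserves \eqref{eq-abc}.

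The walls are dyadic by Lemma~\ref{lem-parity}. Its hypothesis is clear for the norms $1$ and $\sqrt2\,u$, and when $c^2=2$ it follows from $c\cdot gc\equiv\epsilon(c)=0\pmod{\sqrt2}$.

The walls are also distinct. Both $a^2$ and $c^2$ are squares in $\Q(\sqrt2)$, while $b^2$ is not, having field norm $2$. So $b$ is proportional to neither $a$ nor $c$. If $c$ were proportional to $a$, then $c=(c\cdot a)a\equiv a\pmod{\sqrt2}$, and so $a\cdot x\equiv\epsilon(x)$ for all $x$. That is false for the original $a$, and hence for its images.

Let $\alpha,\beta,\gamma$ be the unit vectors along $a,b,c$. By \eqref{eq-abc}, $\alpha\cdot\gamma$ and $\beta\cdot\gamma$ are nonzero. As the walls are dyadic, both are at most $-1/\sqrt2$. Double $P$ across the wall of $\gamma$, using Lemma~\ref{lem-chain} with $N=1$. The result has three dyadic walls with outward normals $\alpha$, $\beta$ and $\beta'=\beta-2(\beta\cdot\gamma)\gamma$. Since
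\[
\alpha\cdot\beta'=\alpha\cdot\beta-2(\alpha\cdot\gamma)(\beta\cdot\gamma)\le-1,
\]
the walls of $\alpha$ and $\beta'$ are disjoint. Finally, $\beta\cdot\beta'=1-2(\beta\cdot\gamma)^2$ is nonzero, since otherwise $b^2=2(b\cdot c)^2/c^2$ would be a square in $\Q(\sqrt2)$. So these walls form a good triple.
\end{example}

\section{Explicit polyhedra}\label{sec-explicit}

The remaining examples can be written down directly.

\begin{example}\label{eg-right}
\textsl{Compact polyhedra with good triples for $n=2,3,4$.}
Take the right-angled regular pentagon, dodecahedron and $120$-cell. Every wall is dyadic and is disjoint from at least two others.
\end{example}

For the next two examples we use the upper half-space over $\R^{n-1}$. Suppose a compact convex polytope $B\subset\R^{n-1}$ is covered by finitely many closed balls. The region lying over $B$ and above the corresponding hemispheres is a noncompact polyhedron. Its ideal points other than $\infty$ lie on the boundaries of the balls, so they contain no open set. Hence in the projective model it does not extend beyond the sphere at infinity, and its volume is finite. If a hemisphere of radius $\rho$ is centered in $B$, at distance $d<\rho$ from the hyperplane of a facet of $B$, then it makes the angle $\arccos(d/\rho)$ with the vertical wall over that facet.

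\begin{example}\label{eg-cube}
\textsl{Noncompact arithmetic polyhedra with good triples for $2\le n\le9$.}
Let $B=[0,1]^8$, and center balls of radius $\sqrt2$ at the $16$ words of the extended Hamming code $C\subset\{0,1\}^8$. The lattice $C+2\Z^8$ is $\sqrt2E_8$, which has covering radius $\sqrt2$ \cite[Chapters 4 and~5]{splag}. For $x\in B$ and $z\in C$, no point of $z+2\Z^8$ is nearer to $x$ than $z$ is. So the balls cover $B$, and we get a finite-volume polyhedron $P^9\subset H^9$. Two words are at squared distance $4$ or $8$, so two hemispheres are orthogonal or tangent. A word is at distance $0$ or $1$ from each facet of $B$. Hence all dihedral angles of $P^9$ are $\pi/2$ or $\pi/4$.

This property passes from a Coxeter polyhedron to each of its walls. Indeed, the link of a face of codimension $3$ is a spherical triangle, so its angles sum to more than $\pi$. They must be $\pi/2,\pi/2,\theta$ with $\theta\in\{\pi/2,\pi/4\}$, and then its sides are also $\pi/2,\pi/2,\theta$. So for $2\le n\le8$ the face $P^n$ of $P^9$ given by $x_n=\dots=x_8=0$ is a noncompact finite-volume Coxeter polyhedron in $H^n$ with all walls dyadic. For $2\le n\le 9$, the walls $x_1=0$ and $x_1=1$ and the hemisphere centered at $0$ form a good triple in $P^n$.

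For arithmeticity, scale the normals of $P^9$ to have norm $1$ for the vertical walls and norm $2$ for the hemispheres. All their inner products are then integers. The normals $v_i$ to the walls $x_i=0$ are orthonormal, and the normals of $P^n$ are projections $r-\sum_{i\ge n}(r\cdot v_i)v_i$ of normals $r$ of $P^9$. So they too have norm $1$ or $2$ and integer inner products. By (A), $P^n$ is arithmetic.
\end{example}

\begin{example}\label{eg-nonarith}
\textsl{Nonarithmetic polyhedra with good pairs for $n=7,8$.}
We follow the recipe of Ruzmanov \cite{ruzmanov} as described in \cite{allcock}, in which two pieces are joined and two corners are removed. We supply coordinates and a full verification.

Let $A$ be the fundamental alcove of the root system $D_5$ (for $n=7$) or $E_6$ (for $n=8$), with roots of norm $2$. This Euclidean Coxeter simplex has a vertex at $0$. Its other vertices are the fundamental weights divided by the coefficients of the highest root \cite[Plates IV and~V]{bourbaki}, and their norms are
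\[
D_5:\ \tfrac12,\ \tfrac34,\ 1,\ \tfrac54,\ \tfrac54;\qquad\qquad
E_6:\ \tfrac12,\ \tfrac23,\ \tfrac56,\ \tfrac56,\ \tfrac43,\ \tfrac43 .
\]
Let $y_1,y_2$ be the last two vertices, and put $\rho=1/2$ or $1/\sqrt3$ respectively. Then $y_i^2=1+\rho^2$ and $|y_1-y_2|=2\rho$. Each of $0,y_1,y_2$ is at distance $1/\sqrt2>\rho$ from the hyperplane of the opposite facet of $A$. Take
\[
B=A\times[-1/\sqrt2,\,1],
\]
with a large ball of radius $\sqrt2$ centered at the origin, and two small balls of radius $\rho$ centered at the vertices $v_i=(y_i,1)$.

These balls cover $B$. The large ball contains every vertex other than $v_1$ and $v_2$, and it contains the midpoint of $v_1v_2$, which has norm $2$. So it meets every edge at $v_i$. The power of $v_i$ with respect to the large sphere is $v_i^2-2=\rho^2$, so the point of each such edge at distance $\rho$ from $v_i$ lies in the large ball. Cut off the two corners of $B$ at these points. The corner simplices lie in the small balls, and what remains has all its vertices in the large ball.

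The hyperplanes of the facets of $B$ are at distance $0$, $1/\sqrt2$ or $1$ from the origin, so the large hemisphere makes angles $\pi/2$, $\pi/3$ or $\pi/4$ with the vertical walls. Each small hemisphere is orthogonal to the large one and to the vertical walls through its center. It misses the other two vertical walls, and it is tangent to the other small hemisphere. So we have a finite-volume Coxeter polyhedron in which the small hemispheres form a good pair. The large hemisphere and the walls over $A\times\{-1/\sqrt2\}$ and $A\times\{1\}$ give the cyclic product $(-1)(-2)(-\sqrt2)$. By (A), the polyhedron is nonarithmetic.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-infinite}]
For $n=1$ take segments of different lengths. For $n\ge2$ it suffices, by Lemma~\ref{lem-chain}, to have one finite-volume polyhedron of each required kind with a good pair. Examples~\ref{eg-high} and~\ref{eg-cube} give noncompact ones for $2\le n\le19$. Examples~\ref{eg-compact} and~\ref{eg-right} give compact ones for $2\le n\le6$. Examples~\ref{eg-cube} and~\ref{eg-nonarith} give arithmetic and nonarithmetic ones for $n=7,8$.
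\end{proof}

\section{Counting chains}\label{sec-counting}

The next result corresponds to \cite[Theorem~4.3]{allcock}, which assumes three pairwise disjoint doubling walls. We do not try to decide which chains are isometric. It is enough that each isometry class contains only polynomially many of those we count.

\begin{theorem}\label{thm-count}
Let $P\subset H^n$, $n\ge2$, be a finite-volume Coxeter polyhedron with a good triple. Then there is $\lambda>1$ such that, for all large $V$, the Coxeter polyhedra of volume at most $V$ that are tiled by copies of $P$ fall into at least $\lambda^V$ isometry classes.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-exponential}, assuming Theorem~\ref{thm-count}]
Segments again settle $n=1$. Examples~\ref{eg-high} and~\ref{eg-cube} give noncompact polyhedra with good triples for $2\le n\le19$, $n\ne16,17$. Examples~\ref{eg-compact} and~\ref{eg-right} give compact ones for $2\le n\le6$.
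\end{proof}

The two omitted dimensions are the same as in \cite{allcock}. Our argument stops there because a characteristic vector of $I_{n,1}$ has norm congruent to $n-1$ modulo $8$, and so cannot be a root when $n=16$ or $17$.

\begin{proof}[Proof of Theorem~\ref{thm-count}]
First form a chain $P_0\cup\dots\cup P_8$ by gluing alternately along the two walls of the good pair. Copies of the third wall in consecutive tiles merge only if they are orthogonal to the wall between the tiles. By hypothesis this cannot happen twice in succession. So the walls of the chain that contain the copies in $P_0$, $P_4$ and $P_8$ lie in
\[
P_0\cup P_1,\qquad P_3\cup P_4\cup P_5,\qquad P_7\cup P_8
\]
respectively. By Lemma~\ref{lem-chain} they are dyadic and pairwise disjoint. Replacing $P$ by this chain, we may assume that $P$ has pairwise disjoint dyadic walls $w_1,w_2,w_3$. Let $e_1,\dots,e_m$ be the outward unit normals of $P$, the first three belonging to these walls. They span $\R^{n,1}$, because $P$ has finite volume.

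Fix $N\ge2$, and consider the $2^{N-2}$ sequences $i_1,\dots,i_N$ in $\{1,2,3\}$ that begin with $1,2$ and have no two consecutive terms equal. Their chains are distinct subsets of $H^n$. Indeed, a chain determines the set of $W(P)$-images of $P$ that it contains, and their order is recovered by starting at $P$, since only consecutive tiles meet.

Every one of these chains has among its outward unit normals the vectors
\[
e_2,\ \dots,\ e_m\qquad\text{and}\qquad s_1e_3=e_3-2(e_1\cdot e_3)e_1,
\]
which belong to unglued walls of the first two tiles. These vectors span $\R^{n,1}$, because $e_1\cdot e_3\le-1$. Choose a basis from among them.

Now fix one of the chains, $Q$. It has at most $m(N+1)$ walls. If an isometry $g$ carries one of the chains $Q'$ onto $Q$, then it sends each of the $n+1$ basis vectors to an outward unit normal of $Q$. This leaves at most $(m(N+1))^{n+1}$ possibilities for $g$, and hence for $Q'=g^{-1}Q$. So there are at least
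\[
\frac{2^{N-2}}{\bigl(m(N+1)\bigr)^{n+1}}
\]
isometry classes of chains of volume $(N+1)\vol P$. Taking $N+1=\lfloor V/\vol P\rfloor$ proves the theorem, for any $\lambda$ with $1<\lambda<2^{1/\vol P}$.
\end{proof}

\end{document}
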